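\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title{Linear-Size $\eps$-Emulators for $\ell_p$ Flows in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shortest paths, electrical flows and minimum cuts are the cases $p=1,2,\infty$ of one problem: route a given demand by a flow of least $\ell_p$ norm. In these three cases, a planar graph with $k$ terminals can be replaced by a planar graph of size near-linear in $k$ in which every terminal demand keeps its cost up to a factor $1+\eps$. To our knowledge, not even a polynomial bound was known for any other $p$.

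We prove that linear size suffices for every $1<p<\infty$. Each weighted planar graph has a reweighted minor with $O_{p,\eps}(k)$ vertices that preserves the $\ell_p$ cost of all terminal demands simultaneously. For $p=2$ this removes the logarithmic factor from the bound of Li and Schild on planar graphs. The result is existential, and the constant depending on $p$ and $\eps$ is not explicit.
\end{abstract}

\section{Introduction}

In \emph{vertex sparsification} we are given a large graph $G$ with a set $T$ of $k$ \emph{terminals}, and we look for a small graph that behaves like $G$ when viewed from $T$. If $G$ is planar, the small graph should be planar too. It can then stand in for $G$ inside a larger planar graph, and the result can be compressed again.

The three most studied kinds of behavior are distances, effective resistances and cuts. They belong to one family. Let $G$ have positive edge weights $w$. A \emph{demand} is a vector $y\in\R^T$ whose entries sum to zero, and its \emph{$\ell_p$ cost} is
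\[
\|y\|_G=\min\Big\{\Big(\sum_{e}|w_ef_e|^p\Big)^{1/p} : f \text{ is a flow in $G$ that routes } y\Big\}.
\]
A weighted graph $H$ containing $T$ is an \emph{$\eps$-emulator} for $\ell_p$ flows if
\begin{equation}\label{eq:emulator}
e^{-\eps}\|y\|_G\le\|y\|_H\le e^{\eps}\|y\|_G\qquad\text{for every demand } y.
\end{equation}
For $p=1$, condition~\eqref{eq:emulator} says that $H$ approximates the terminal distances. For $p=2$ it says that $H$ approximates the Schur complement of the Laplacian, and for $p=\infty$ that it approximates all minimum cuts between sets of terminals.

Each of these cases has near-linear planar emulators. For $p=1$, Chang, Krauthgamer and Tan~\cite{CKT22} obtained size $\tilde O_\eps(k)$, improving the near-quadratic bound of~\cite{CGH16}. Chang and Conroy~\cite{CC25} achieved the same with a minor of $G$. Chen and Tan~\cite{CT24} settled $p=\infty$ by working with distances in the dual graph. For $p=2$, Li and Schild~\cite{LS18} found a minor with $O(\eps^{-2}k\log k)$ edges.

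These proofs use features that other exponents lack. At $p=1$ and $p=\infty$, optimal solutions are made of shortest paths in the graph or its dual. At $p=2$ they depend linearly on the demand. For other $p$, an optimal flow spreads over the whole graph and depends nonlinearly on $k-1$ parameters. It is therefore natural to ask whether planar graphs compress well at only three exponents, or at all of them.

\paragraph{Notation.}
We fix $1<p<\infty$ and put $q=p/(p-1)$ and $\kappa=1/\max\{p,q\}$. Constants in $O(\cdot)$ may depend on $p$. Subscripts mark further dependence, and $\tilde O(\cdot)$ hides polylogarithmic factors.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every $1<p<\infty$ and $\eps>0$ there is a constant $C_{p,\eps}$ with the following property. Every edge-weighted planar graph with $k$ terminals has a reweighted minor with at most $C_{p,\eps}\,k$ vertices that is an $\eps$-emulator for $\ell_p$ flows.
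\end{theorem}

Being a minor, the emulator is planar. Its size does not depend on the size of the input or on its weights, and the dependence on $k$ is optimal. Table~\ref{tab} compares the theorem with earlier bounds.

\begin{table}[h]\centering\small
\begin{tabular}{c|c|c|c}
Exponent & Size & Emulator & Reference\\\hline
$p=1$ & $\tilde O_\eps(k)$ & planar & \cite{CKT22}\\
$p=1$ & $\tilde O_\eps(k)$ & minor & \cite{CC25}\\
$p=2$ & $O_\eps(k\log k)$ & minor & \cite{LS18}\\
$p=\infty$ & $\tilde O_\eps(k)$ & planar & \cite{CT24}\\\hline
$1<p<\infty$ & $O_\eps(k)$ & minor & Theorem~\ref{thm:main}
\end{tabular}
\caption{$\eps$-emulators for $\ell_p$ flows in planar graphs.}\label{tab}
\end{table}

The theorem has two limitations. It excludes the endpoints $p=1$ and $p=\infty$. Also, its last step uses compactness and the graph minor theorem, so we obtain neither a bound on $C_{p,\eps}$ nor an efficient algorithm. All the other steps have explicit bounds.

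\subsection{Applications}

The \emph{flow metric} $d_p(s,t)$ of Kalman and Krauthgamer~\cite{KK21} is the cost of sending one unit from $s$ to $t$. The first consequence is the analogue for $d_p$ of the distance emulators of~\cite{CKT22}.

\begin{corollary}\label{cor:metric}
The metric $d_p$ on $k$ vertices of a planar graph is realized, up to a factor $1+\eps$, by a planar graph with $O_\eps(k)$ vertices.
\end{corollary}

The second concerns electrical networks. A Schur complement has a spectral sparsifier of linear size~\cite{BSS12}, but that sparsifier need not be planar.

\begin{corollary}\label{cor:schur}
Every planar resistor network has a reweighted minor with $O_\eps(k)$ edges whose Schur complement onto the $k$ terminals is a $(1\pm\eps)$ spectral approximation of the original one.
\end{corollary}

If a data structure is acceptable in place of a graph, the constant becomes explicit.

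\begin{corollary}\label{cor:sketch}
For $0<\eps<1/2$, the $\ell_p$ costs of all demands on $k$ terminals of a planar graph can be recovered, up to a factor $1+\eps$, from $k\cdot\exp(\exp(\eps^{-O(1)}))$ numbers.
\end{corollary}

\subsection{Technical Contributions}

We change $G$ slightly so that it falls into $O(k)$ pieces, each with $O_\eps(1)$ boundary vertices. Each piece is then replaced by a minor of constant size. There are three main ideas.

\paragraph{Portals made by contraction.}
We thicken a separator and contract it into a few vertices, the \emph{portals}. Contraction alone can create short circuits, so we also increase the weights of the adjacent edges. The resulting error, for flows and for their dual potentials, is at most a linear function of the energy that the solution puts on each edge. By minimax, there is a random division into $O(k)$ pieces in which every edge has expected coefficient at most $\eps$ (Section~\ref{sec:random}). This handles any one demand. The difficulty is to handle all demands at once.

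\paragraph{Averaging.}
Solve the problem in each outcome of the random division, map the solutions back to $G$, and average them. The average is nearly optimal. Moreover, its energy is bounded edge by edge by a single vector of total mass $O_\eps(k)$ that does not depend on the demand. A second division that respects this vector has concentrated errors. A union bound over $e^{O_\eps(k)}$ demands then gives roughly $k^2$ pieces.

\paragraph{Going below quadratic.}
A planar arrangement of $k^2$ pieces has separators of size $k$, which is just too large for recursion. We gain a polynomial factor from the fact that both $p$ and $q$ exceed $1$. By H\"older's inequality, rare outcomes contribute little to an averaged solution. What remains is controlled by a family much smaller than $e^k$ (Section~\ref{sec:subquadratic}). With $k^{2-\Omega(1)}$ pieces the separators are sublinear, and recursion brings the number of pieces down to $O(k)$ (Section~\ref{sec:division}).

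\subsection{Related Work}

Edge sparsification for $\ell_p$ objectives is studied in~\cite{ABKS21,KK21}. The latter also examines local vertex elimination for $d_p$. Planar distance emulators underlie fully dynamic algorithms for approximate distances~\cite{FGPP24} and cuts~\cite{FGMPP26}.

We borrow several ideas. Splitting recursively with summable errors and then gluing follows~\cite{CKT22}. Claim~\ref{clm:paths} is a Voronoi separator in the style of~\cite{MP15}, and the thickening is a form of region growing~\cite{LR99}. The use of minimax follows~\cite{Rac08,Moi09}. The dominating vector plays the role of sensitivities in sampling~\cite{LS10}, and for linear subspaces of $\ell_p$, polynomial gains over the generic sensitivity bound appear in~\cite{WY23}. Replacing a piece of small boundary by a member of a finite list is familiar from kernelization~\cite{BFL16}.

\section{Preliminaries}

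Graphs are connected; otherwise we treat each component separately. Loops and parallel edges are allowed, and edges are oriented arbitrarily. An \emph{instance} is a weighted graph with a nonempty set of terminals.

\paragraph{Fields and data.}
The problem has two \emph{sides}, which we treat alike.
\begin{itemize}
\item On the \emph{flow side}, a \emph{field} is a vector $(w_ef_e)_e$, where $f$ is a flow conserved outside $T$. Its \emph{datum} is the demand that $f$ routes. The exponent is $p$.
\item On the \emph{potential side}, a field is a vector $(\nabla u(e)/w_e)_e$, where $u\colon V\to\R$ and $\nabla u(e)$ is the difference of $u$ along $e$. Its datum is $u|_T$ modulo constants. The exponent is $q$.
\end{itemize}
We write $r$ for the exponent of the side at hand and $r'$ for the other one. For a datum $y$, let $\|y\|_G$ be the least $\ell_r$ norm of a field with datum $y$. We use two standard facts.
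\begin{enumerate}
\item[(F1)] A vector $g$ is a field with datum $y$ if and only if $\langle g,h\rangle=\langle y,x\rangle$ for every field $h$ of the other side, where $x$ is the datum of $h$.
\item[(F2)] The norms of the two sides are dual to each other.
\end{enumerate}
By (F2), condition~\eqref{eq:emulator} may be checked on either side. It also follows from the upper bound $\|y\|_H\le e^\eps\|y\|_G$ on both sides.

A \emph{density} is a nonnegative vector $\tau$ indexed by the edges, and $\|\tau\|_1$ is its \emph{mass}. The \emph{energy} of a field $g$ is the density $|g|^r$. Powers of vectors and inequalities between vectors are taken coordinatewise.

For $\eps\le1$, a normed space of dimension $d\ge1$ has an \emph{$\eps$-net}: a symmetric set $\cN$ of $O(1/\eps)^d$ unit vectors such that $(1+\eps)\conv\cN$ contains the unit ball. In dimension zero we take $\cN=\{0\}$.

\paragraph{Minors and divisions.}
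A \emph{minor} of an instance is a connected minor in which the terminals lie in distinct branch sets. It may carry arbitrary positive weights. Deleting loops and merging parallel edges, by adding their values of $w^{-q}$, does not change the norms.

A \emph{division} partitions the edges into connected \emph{pieces}. The \emph{boundary} of a piece consists of its terminals and the vertices it shares with other pieces. It is never empty, and we regard a piece as an instance with its boundary as terminals. In a \emph{$(b,B)$-division}, every boundary has size at most $b$ and the sizes sum to at most $B$. Whenever a construction yields a disconnected piece, we split it into components. This increases neither $b$ nor $B$.

\begin{observation}\label{obs:glue}
If every piece is replaced by a minor that is an $\eps$-emulator for it, the result is a minor that is an $\eps$-emulator for the whole instance.
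\end{observation}
\begin{proof}
On the potential side, $\|x\|_G^q$ is the minimum, over all extensions of $x$ to the boundary vertices, of the sum of the $q$th powers of the norms in the pieces. The branch sets of a shared vertex have a connected union.
\end{proof}

Besides the planar separator theorem~\cite{LT79}, we need two published results.

\begin{theorem}[Englert et al.~\cite{EGK14}]\label{thm:zeroext}
Let $G$ be a planar graph with shortest-path metric $d$, and let $\emptyset\ne\Pi\subseteq V(G)$. There is a random map $\pi\colon V(G)\to\Pi$ that fixes $\Pi$, has connected fibers, and satisfies $\E\,d(\pi(a),\pi(b))=O(d(a,b))$ for all $a,b$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{RS10}]\label{thm:wqo}
Every infinite sequence of finite graphs with a common finite terminal set has an infinite subsequence in which each graph is a minor of all later ones, with every terminal contained in its own branch set.
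\end{theorem}

\section{Division into Small Pieces}\label{sec:division}

This section and the next two prove the quantitative part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:division}
For $0<\eps<1$, every planar instance with $k$ terminals has a minor that is an $\eps$-emulator and has an $\big(\exp(O(\eps^{-3/\kappa})),\,O(k)\big)$-division.
\end{theorem}

We derive it from the following subquadratic bound, which is proved in Section~\ref{sec:subquadratic}.

\begin{lemma}\label{lem:core}
For large $k$, every planar instance with $k$ terminals has a minor that is an $O((\log k)^{-\kappa/3})$-emulator and has an $\big(O(\log k),\,k^{2-\kappa/5+o(1)}\big)$-division.
\end{lemma}

\subsection{The Construction and its Analysis}

\begin{claim}\label{clm:regroup}
Put $\gamma=\kappa/50$. For large $k$, the minor $H$ in Lemma~\ref{lem:core} also has a $(k^{1-\gamma},\,k+k^{1-\gamma})$-division.
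\end{claim}
\begin{proof}
Let $U\supseteq T$ be the set of all boundary vertices. Each component of $H-U$ lies in one piece, so it has $O(\log k)$ neighbors. Contract every component to a vertex, and keep one such vertex for each neighborhood. The resulting graph $H'$ is planar, and by Euler's formula it has $O(|U|)$ vertices.

Put $t=k^{\kappa/40}$. By $O(t)$ applications of the separator theorem, there is a set $X'$ of $O(t\sqrt{|U|})$ vertices such that each component of $H'-X'$ has at most $k/t$ terminals. Replace each contracted vertex in $X'$ by its neighbors. This gives a set $X\subseteq U$ of size at most $k^{1-3\kappa/40+o(1)}$. Two vertices of $U$ that are connected in $H-X$ are also connected in $H'-X'$. So each component of $H-X$ has at most $k/t$ terminals.

Collect these components into $O(t)$ groups with at most $2k/t$ terminals each. The edges incident to a group form a piece, and the edges inside $X$ form one more. Each boundary has size at most $2k/t+|X|\le k^{1-\gamma}$. The sizes sum to at most $k+O(t|X|)\le k+k^{1-\gamma}$.
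\end{proof}

To prove Theorem~\ref{thm:division}, put $b^*=\exp(C\eps^{-3/\kappa})$ for a large constant $C$. Start with the whole instance as one piece. While some piece has more than $b^*$ boundary vertices, replace it by the minor from Lemma~\ref{lem:core} and divide that minor by Claim~\ref{clm:regroup}. Along a branch of the recursion, the processed pieces have boundary sizes $b_1,b_2,\dots>b^*$ with $b_{i+1}\le b_i^{1-\gamma}$.

\paragraph{Size bound.}
Processing a piece multiplies its total boundary by at most $1+b_i^{-\gamma}$. On every branch the product of these factors is $O(1)$, so the final total is $O(k)$.

\paragraph{Correctness.}
By Observation~\ref{obs:glue}, errors add only along branches. The numbers $\log b_i$ decrease geometrically, so the total error is at most
\[
\sum_iO\big((\log b_i)^{-\kappa/3}\big)=O\big((\log b^*)^{-\kappa/3}\big)\le\eps .
\]
This proves Theorem~\ref{thm:division}.

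\section{Random Divisions using Portals}\label{sec:random}

\subsection{Transfers}

Let $H$ arise from $G$ by changing weights and contracting disjoint connected sets, each containing at most one terminal. We keep the edges inside these sets as loops, so $G$ and $H$ have the same edge set $E$. A \emph{transfer} from $G$ to $H$ consists of a set $Z\subseteq E$, a nonnegative $E\times E$ matrix $\Lambda$, and one $E\times E$ matrix $Q$ for each side, such that
\begin{itemize}
\item $Q$ maps each field of $G$ to a field of $H$ with the same datum, and
\item for every $g\in\R^E$,
\begin{equation}\label{eq:transfer}
(Qg)(e)=g(e)\ \text{ if } e\notin Z,\qquad |(Qg)(e)|^r\le(\Lambda|g|^r)(e)\ \text{ if } e\in Z.
\end{equation}
\end{itemize}
In particular, a field $g$ of $G$ with datum $y$ certifies that
\begin{equation}\label{eq:cert}
\|y\|_H^r\le\|g\|_r^r+\big\|\Lambda|g|^r\big\|_1 .
\end{equation}
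Transfers compose, with $Z=Z_1\cup Z_2$ and $I+\Lambda=(I+\Lambda_2)(I+\Lambda_1)$. A transfer on one piece of a division extends to the whole graph, with $Q$ acting as the identity and $\Lambda$ as zero on the other edges.

The goal of this section is the following lemma.

\begin{lemma}\label{lem:random}
Let $G$ be a planar instance with $k$ terminals, let $\mu$ be a density, and let $0<\eta<1$. There is a random transfer, with finitely many outcomes, from $G$ to a graph $H$ with an
\[
\Big(O(\eta^{-2}),\ O\big(k+\|\mu\|_1\log(2+k+\|\mu\|_1)\big)\Big)\text{-division},
\]
such that
\begin{enumerate}
\item[(a)] $\E\|\Lambda\tau\|_1\le\eta\|\tau\|_1$ for every density $\tau$, and
\item[(b)] $\E\exp(\|\Lambda\tau\|_1/2)\le\exp(\eta\|\tau\|_1)$ for every density $\tau\le\mu$.
\end{enumerate}
\end{lemma}

\subsection{A Single Separator}

In this subsection the vertices carry nonnegative \emph{loads} with sum $W$.

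\begin{claim}\label{clm:paths}
Suppose a planar graph has a spanning forest of $N$ rooted trees. Then there are $O(\sqrt N)$ forest paths, each ending at a root, whose removal leaves components of load at most $W/10$.
\end{claim}
\begin{proof}
We may assume that the graph is a simple triangulation. Let $D$ be its dual with the duals of the forest edges deleted. Then $D$ is planar and connected, and has $N-1$ independent cycles. Pruning leaves and suppressing nodes of degree two leaves $O(N)$ nodes, so $D$ has treewidth $O(\sqrt N)$.

Move the load of each vertex to an incident triangle. Choose a set $X$ of $O(\sqrt N)$ triangles such that every component of $D-X$ has load at most $W/10$. Remove the paths from the corners of these triangles to their roots.

Let $v$ be a remaining vertex. No vertex in its subtree is a corner of a triangle in $X$. Walk around this subtree, from one side of the parent edge of $v$ to the other, or all the way around if $v$ is a root. The walk crosses no forest edge and meets every triangle at $v$. So these triangles lie in one component of $D-X$. Adjacent vertices share a triangle, and the claim follows.
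\end{proof}

\begin{lemma}\label{lem:one}
There is a constant $C_0$ for which the following holds. Let $G$ be a planar instance with at most $m$ terminals, and let $\omega$ be a positive density. There is a transfer to a graph $H$ with
\[
\|\Lambda\omega\|_1\le C_0\|\omega\|_1/\sqrt m,
\]
and a set $\Pi$ of $O(\sqrt m)$ vertices of $H$ that includes all contracted sets, such that every component of $H-\Pi$ has load at most $W/10$.
\end{lemma}

\begin{proof}
Give the edge $e$ length $\ell_e=w_e\omega_e^{1/q}$, and let $d$ be the resulting shortest-path metric. The mass of a vertex is the sum of $\omega_e$ over its edges. Put $\delta=\|\omega\|_1/m$.

\paragraph{Segments.}
Let $R(x)$ be the least radius at which the closed ball around $x$ contains a terminal or has mass greater than $\delta$. The open ball of radius $R(x)$ around $x$ is its \emph{light ball}. It contains no terminal and has mass at most $\delta$. A \emph{segment} is a shortest path from a vertex $x$ to a vertex $y$, called its \emph{tip}, with $d(x,y)\le R(x)$.

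Choose a maximal family of disjoint closed balls $B(x,R(x))$. It has at most $3m$ members. Take a shortest-path tree in each, rooted at the center. Join all other vertices to the union of the balls by a shortest-path forest. By maximality, each vertex $x$ is within distance $R(x)$ of this union. So every path to a root consists of at most two segments.

Claim~\ref{clm:paths} now gives $O(\sqrt m)$ segments whose removal leaves components of load at most $W/10$. Let $\Pi$ be the set of their tips.

\paragraph{Thickening.}
For one of these segments, running from $x$ to $y$, define
\[
\phi(a)=\min_{v}\frac{d(a,v)}{d(v,y)},
\]
where $v$ ranges over the vertices of the segment other than $y$. (If $x=y$, then $\phi=\infty$.) Choose $\lambda\in[1/4,1/2]$ uniformly. The \emph{cone} of the segment is $\{y\}\cup\{a:\phi(a)\le\lambda\}$, and it contains the segment.

Let $a$ have $\phi(a)\le1/2$, attained at $v$. Then $d(v,y)/2\le d(a,y)\le3d(v,y)/2$, and the following hold.
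\begin{enumerate}
\item[(i)] The vertex $a$ lies in the light ball of $x$, since $d(x,a)\le d(x,v)+d(v,y)/2<d(x,y)$.
\item[(ii)] If $a$ is in the cone, then the cone contains a path from $a$ through $v$ to $y$ of length at most $3d(a,y)$.
\item[(iii)] For an edge $e=ab$ we have $\phi(b)\le\phi(a)+\ell_e/d(v,y)$. So the cone contains $a$ but not $b$ with probability at most $6\ell_e/d(a,y)$.
\end{enumerate}

\paragraph{Contraction.}
Let $U$ be the union of the cones. By (i), every terminal in $U$ belongs to $\Pi$. By (ii), every component of $G[U]$ meets $\Pi$. Apply Theorem~\ref{thm:zeroext} to each component to get $\pi\colon U\to\Pi$, and let $\pi$ be the identity outside $U$. The graph $H$ is obtained by contracting the fibers of $\pi$. Since $H-\Pi=G-U$, the condition on loads holds.

Let $Z$ be the set of edges with an end in $U\setminus\Pi$. For $e=ab$ in $Z$, put $s_e=1+d(\pi(a),\pi(b))/\ell_e$. We claim that
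\begin{equation}\label{eq:stretch}
\E\sum_{e\in Z}s_e\omega_e=O(\delta\sqrt m).
\end{equation}
By (i), $\sum_{e\in Z}\omega_e=O(\delta\sqrt m)$. Condition on $\lambda$. If both ends of $e$ lie in $U$, then $s_e$ has expectation $O(1)$. Otherwise $e=ab$, where $a$ lies in a cone with tip $y\ne a$ and $b\notin U$. By (ii) and Theorem~\ref{thm:zeroext}, the expectation of $d(\pi(a),b)$ is then $O(d(a,y))+\ell_e$. Now average over $\lambda$. By (i) and (iii), the terms $\omega_e\,d(a,y)/\ell_e$ belonging to one cone have expected sum $O(\delta)$. This proves~\eqref{eq:stretch}. Fix an outcome that is no worse than the expectation.

\paragraph{The transfer.}
Give each $e\in Z$ the weight $s_e^{1/p}w_e$ in $H$, and leave the other weights unchanged. A flow of $G$ is mapped to the same flow in $H$. This multiplies its energy on $e\in Z$ by $s_e$.

A potential is mapped to its restriction to the fixed points of $\pi$. For $e=ab\in Z$, let $P_e$ be a shortest path in $G$ from $\pi(a)$ to $\pi(b)$. In terms of fields, the map is
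\[
(Qg)(e)=\frac{1}{s_e^{1/p}w_e}\sum_{e'\in P_e}\pm w_{e'}g(e').
\]
Recall that $w_{e'}=\ell_{e'}\omega_{e'}^{-1/q}$, that $P_e$ has length at most $s_e\ell_e$, and that $q/p=q-1$. H\"older's inequality gives
\[
|(Qg)(e)|^q\le\frac{(s_e\ell_e)^{q-1}}{s_e^{q-1}w_e^q}\sum_{e'\in P_e}\frac{\ell_{e'}}{\omega_{e'}}|g(e')|^q
=\frac{\omega_e}{\ell_e}\sum_{e'\in P_e}\frac{\ell_{e'}}{\omega_{e'}}|g(e')|^q .
\]
So~\eqref{eq:transfer} holds on both sides if we set
\[
(\Lambda\tau)(e)=s_e\tau(e)+\frac{\omega_e}{\ell_e}\sum_{e'\in P_e}\frac{\ell_{e'}}{\omega_{e'}}\tau(e')
\]
for $e\in Z$, and make the other rows zero. Then $(\Lambda\omega)(e)\le2s_e\omega_e$, and~\eqref{eq:stretch} completes the proof.
\end{proof}

\subsection{Recursion: Proof of Lemma~\ref{lem:random}}

Let $C_1$ be a large constant, and put $L=C_1\log(2+k+\|\mu\|_1)$ and $z_0=C_1\eta^{-2}$. We start with $G$ as a single piece and cut pieces one at a time. Each cut is a transfer, and we update $\mu$ by multiplying it by the matrix $I+\Lambda$ of that transfer. If a piece $P$ has $b$ boundary vertices and current density $\mu_P$, its \emph{size} is
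\[
z=b+L\|\mu_P\|_1 .
\]
A piece of size at most $z_0$ is final.

\paragraph{Cutting a piece.}
Suppose $z>z_0$, and put $m=\max\{z,(3C_0\|\mu_P\|_1)^2\}$. The load of a vertex is $L$ times the $\mu_P$-mass of its edges, plus $1$ if it is a boundary vertex. So $W\le2z$.

For a probability vector $\alpha$ on the edges of $P$, apply Lemma~\ref{lem:one} with $\omega$ equal to the sum of $\alpha$, the uniform probability vector, and $\mu_P/\|\mu_P\|_1$. The last term is omitted if $\mu_P=0$. The resulting transfer has $\|\Lambda\alpha\|_1\le3C_0/\sqrt m$ and
\begin{equation}\label{eq:width}
\|\Lambda\mu_P\|_1\le3C_0\|\mu_P\|_1/\sqrt m\le1 .
\end{equation}
Since $\alpha$ is arbitrary, the minimax theorem gives a finitely supported distribution on transfers satisfying~\eqref{eq:width} under which every column of $\Lambda$ has expected sum at most $4C_0/\sqrt m$. We draw the cut from this distribution.

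The components that remain after deleting $\Pi$ have load at most $z/5$. Collect them into $O(1)$ groups of load at most $2z/5$. The edges incident to a group form a new piece. Sort the edges with both ends in $\Pi$ by their pair of ends. By planarity this gives $O(\sqrt m)$ pieces with at most two vertices each, and we declare them final.

\paragraph{Size bound.}
We have $|\Pi|=O(\sqrt z+z/L)$, and $L\|\Lambda\mu_P\|_1=O(\sqrt z)$ by~\eqref{eq:width}. So for large $C_1$, a piece that comes from a group has size at most $z/2$. The sizes of all new pieces sum to at most $z\,(1+O(z^{-1/2}+1/L))$. The recursion has depth $O(L)$, so the product of these factors along a branch is $O(1)$. Hence the final boundaries have total size $O(k+L\|\mu\|_1)$, and each has size at most $z_0$.

\paragraph{Error bound.}
Update a density $\tau$ in the same way as $\mu$, and let $X_i$ be the increase of its mass at the $i$th cut. The composed transfer has $\|\Lambda\tau\|_1=X$, where $X=\sum_iX_i$ and $\tau$ denotes the initial density.

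Let $Y_i$ be the expectation of $X_i$ given the earlier cuts. It is at most $4C_0z^{-1/2}$ times the current mass on the piece being cut. The mass on an edge never decreases. Moreover, the cut pieces that contain a given edge have sizes above $z_0$ that halve at each step. For large $C_1$ we therefore always have
\[
\sum_iY_i\le\frac\eta4\big(\|\tau\|_1+X\big).
\]
Taking expectations gives (a).

If $\tau\le\mu$, this inequality survives the updates, so $0\le X_i\le1$ by~\eqref{eq:width}. Then $e^{X_i}$ has conditional expectation at most $e^{2Y_i}$, which gives $\E\exp(X-2\sum_iY_i)\le1$. Combining this with the last display yields (b). \qed

\section{Below the Quadratic Bound: Proof of Lemma~\ref{lem:core}}\label{sec:subquadratic}

Part (b) of Lemma~\ref{lem:random} applies only to energies that lie below a common density. We now construct nearly optimal fields of this kind.

\subsection{Averaging}

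An instance is \emph{$(\eps,s)$-dominated} if each side has a density $\nu$ of mass at most $s$ such that every unit datum has a field $g$ with $\|g\|_r\le1+\eps$ and $|g|^r\le\nu$.

\begin{observation}\label{obs:trivial}
For $\eps\le 1$, every instance with $b$ terminals is $(\eps,O(1/\eps)^b)$-dominated.
\end{observation}
\begin{proof}
Let $g_1,g_2,\dots$ be optimal fields for the points of an $\eps$-net. Every unit datum has a field in $(1+\eps)\conv\{g_i\}$. Take $\nu=2^r\sum_i|g_i|^r$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $0<\eps\le1$ and $0<\eta\le1/4$. Suppose that every planar instance with $b=O(\eta^{-2})$ terminals is $(\eps,\sigma b)$-dominated, where the bound on $b$ is that of Lemma~\ref{lem:random}. Fix a planar instance $G$ with $k$ terminals, and fix a side. Then there are
\begin{itemize}
\item a density $\mu$ of mass $O(\sigma k)$, and
\item a random family $\cD$ of at most $k\exp(O(\eta^{-2}\log(2/\eps)))$ densities, each of mass $O(1)$ and each at most $\mu/\eta$,
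\end{itemize}
such that every unit datum $y$ has a (nonrandom) field $g_y$ with the following properties.
\begin{enumerate}
\item[(a)] $\|g_y\|_r\le1+O(\eps+\eta^\kappa)$ and $|g_y|^r\le\mu$.
\item[(b)] $|g_y|^r\le O(1)\,\E[\tau_y]+\xi_y$, where $\tau_y\in\conv\cD$ is random, and $\xi_y\le\eta^\kappa\mu$ is a density of mass $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the random transfer of Lemma~\ref{lem:random} with parameter $\eta$ and the zero density. Its graph $H$ has pieces $H_j$ with $b_j=O(\eta^{-2})$ boundary vertices, and $\sum_jb_j=O(k)$.

\paragraph{Fields in $H$.}
Let $\nu$ be the sum of the dominating densities of the pieces. It has mass $O(\sigma k)$. In each piece, choose an $\eps$-net of unit data and a dominated field for each net point. Call these the \emph{basic fields}. Their number is within the bound claimed for $|\cD|$. Their energies have mass $O(1)$ and are at most $\nu$.

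Fix a unit datum $y$ of $G$. Apply~\eqref{eq:cert} to an optimal field for $y$. By Markov's inequality, the event $\|y\|_H^r\le1+\sqrt\eta$ has some probability $\beta\ge1-\sqrt\eta$. Let $y'=y/\beta$ on this event and $y'=0$ otherwise. Then $\E y'=y$, and $\|y'\|_H\le1+O(\sqrt\eta)$ in every outcome.

An optimal field for $y'$ in $H$ has some datum $y_j$ on each piece, and $\sum_j\|y_j\|_{H_j}^r\le\|y'\|_H^r$. Replace it on $H_j$ by a field with datum $y_j$ that is $(1+\eps)\|y_j\|_{H_j}$ times a convex combination of basic fields. The result is a field $g'$ of $H$ with datum $y'$. By convexity,
\begin{equation}\label{eq:gprime}
\|g'\|_r\le1+O(\eps+\sqrt\eta),\qquad |g'|^r\le O(1)\,\tau\le O(1)\,\nu,
\end{equation}
where $\tau$ is a convex combination of energies of basic fields.

\paragraph{Returning to $G$.}
Let $Q$ be the transfer matrix of the \emph{other} side. By (F1), $Q^{\top}$ maps fields of $H$ to fields of $G$ with the same datum. So
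\[
g_y=\E[Q^{\top}g']
\]
is a field of $G$ with datum $y$.

For $e\in Z$, inequality~\eqref{eq:transfer} with exponent $r'$ shows that $Q(e,a)=0$ whenever $\Lambda(e,a)=0$. Put $K(e,a)=|Q(e,a)|^r\Lambda(e,a)^{1-r}$ if $e\in Z$ and $\Lambda(e,a)>0$, and $K(e,a)=0$ otherwise. By the equality case of H\"older's inequality,~\eqref{eq:transfer} implies that every row of $K$ has sum at most $1$. So $K^{\top}$ does not increase mass.

In the rows indexed by $Z$ we have $|Q|=\Lambda^{1/r'}K^{1/r}$ entrywise, and the other rows of $Q$ are those of the identity. Every column of $\Lambda$ has expected sum at most $\eta$. Apply H\"older's inequality jointly over the outcome and the row. This gives
\begin{equation}\label{eq:back}
|g_y|\le\E|g'|+J,\qquad\text{where } J^r=\eta^{r-1}\,\E\big[K^{\top}|g'|^r\big].
\end{equation}
Let $\mu$ be a large constant times $\E[\nu+K^{\top}\nu]$. It has mass $O(\sigma k)$ and does not depend on $y$. Since $\kappa\le\min\{1/2,1/r'\}$, part (a) follows from~\eqref{eq:gprime} and~\eqref{eq:back}.

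\paragraph{Discarding rare outcomes.}
Call an edge $e$ \emph{heavy} in an outcome if $\nu(e)>\mu(e)/\eta$. By Markov's inequality this has probability at most $\eta$. Let $\cD$ consist of the energies of the basic fields, each set to zero on the heavy edges. Let $\tau_y$ be $\tau$ set to zero on the heavy edges. The inequalities of Jensen and H\"older give
\[
\big(\E[\,|g'|\,\mathbf 1_{\text{not heavy}}]\big)^r\le O(1)\,\E[\tau_y],\qquad
\big(\E[\,|g'|\,\mathbf 1_{\text{heavy}}]\big)^r\le\eta^{r-1}\,\E|g'|^r .
\]
By~\eqref{eq:back}, the inequality in (b) holds with
\[
\xi_y=3^r\eta^{r-1}\,\E\big[|g'|^r+K^{\top}|g'|^r\big].
\]
The bounds on $\xi_y$ follow from~\eqref{eq:gprime} and $r-1\ge\kappa$.
\end{proof}

\subsection{All Demands at Once}

We now prove Lemma~\ref{lem:core}. Let $k$ be large and put $\eps=(\log k)^{-\kappa/3}$. We use Lemma~\ref{lem:average} twice.

First take $\eta=(\log k)^{-1/3}$, so that $\eta^\kappa=\eps$. Observation~\ref{obs:trivial} supplies the hypothesis with $\sigma=\exp((\log k)^{2/3+o(1)})=k^{o(1)}$. By part (a), every planar instance with any number $b$ of terminals is $(O(\eps),k^{o(1)}b)$-dominated.

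With this as the hypothesis, apply the lemma to the given instance $G$ with $\eta=k^{-1/4}$. Let $\mu$ be the sum of the densities for the two sides. Then
\[
\|\mu\|_1\le k^{1+o(1)},\qquad \log|\cD|\le k^{1/2+o(1)} .
\]
Put $t=k^{1-\kappa/5}$. Independently of $\cD$, draw a new transfer from Lemma~\ref{lem:random}, with density $t\mu$ and parameter $\eps$. From here on, $H$ and $\Lambda$ refer to this transfer. The graph $H$ has an $(O(\eps^{-2}),k^{2-\kappa/5+o(1)})$-division, as required.

Suppose that $\tau_1,\dots,\tau_N$ have mass $O(1)$ and satisfy $s\tau_i\le t\mu$ for some $s>0$. By Lemma~\ref{lem:random}(b) and Jensen's inequality,
\begin{equation}\label{eq:max}
\E\max_i\|\Lambda\tau_i\|_1\le\frac2s\ln\sum_i\E e^{s\|\Lambda\tau_i\|_1/2}\le O(\eps)+\frac{2\ln N}{s}.
\end{equation}
On each side we apply this bound to two families.
\begin{itemize}
\item For each outcome of $\cD$ we may take $s=t\eta\ge k^{0.65}$. Here $\ln N\le k^{1/2+o(1)}$.
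\item Let $\cN$ be an $\eps$-net of unit data of $G$. For $\{\xi_y:y\in\cN\}$ we may take $s=t\eta^{-\kappa}=k^{1+\kappa/20}$. Here $\ln N\le k^{1+o(1)}$.
\end{itemize}
In both cases the right side of~\eqref{eq:max} is $O(\eps)$. So some outcome of the new transfer satisfies, on both sides,
\[
\E_{\cD}\max_{\tau\in\cD}\|\Lambda\tau\|_1+\max_{y\in\cN}\|\Lambda\xi_y\|_1=O(\eps).
\]
For this outcome and every $y\in\cN$, Lemma~\ref{lem:average}(b) gives $\|\Lambda|g_y|^r\|_1=O(\eps)$. Then~\eqref{eq:cert} and Lemma~\ref{lem:average}(a) give $\|y\|_H\le1+O(\eps)$. By convexity, $\|y\|_H\le(1+O(\eps))\|y\|_G$ for all data on both sides. By (F2), $H$ is an $O(\eps)$-emulator. \qed

\section{Emulators for Planar Graphs}

\subsection{Instances with a Bounded Number of Terminals}

\begin{lemma}\label{lem:bounded}
For every $b$ and $0<\eps<1$ there is a number $M(b,\eps)$ such that every instance with at most $b$ terminals has an $\eps$-emulator that is a minor with at most $M(b,\eps)$ vertices.
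\end{lemma}

When the terminal distances are comparable, this follows from compactness and Theorem~\ref{thm:wqo}. Most of the proof deals with gaps between scales.

We use the \emph{comparison principle}: the optimal potential for given terminal values is unique, and is monotone in those values. Uniqueness follows from strict convexity. Monotonicity follows because replacing two potentials by their maximum and minimum does not increase their total energy. Below, the norm of a potential means the $\ell_q$ norm of its field, and $\osc x=\max x-\min x$.

\begin{proof}
We use induction on $b$, the case $b=1$ being trivial. Suppose that $G_1,G_2,\dots$ are instances on the same $b$ terminals, and that $G_i$ has no suitable minor with at most $i$ vertices. We pass to subsequences freely and drop the index $i$. In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $i\to\infty$ and may depend on $b$, $\eps$ and the sequence. Put $\eps'=\eps/3$.

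Scale the weights so that the largest distance $d_p(s,t)$ between terminals is $1$, and assume that all these distances converge. Put two terminals in the same \emph{class} if their distance tends to zero. There are at least two classes. Choose positive numbers $\delta\to0$ that bound the distances within classes, and choose a terminal $s_A$ in each class $A$. By (F2), potential data satisfy $|x_s-x_t|\le d_p(s,t)\|x\|_G$.

Let $u_A$ be the optimal potential that is $1$ on $A$ and $0$ on the other terminals. It has norm $O(1)$. Indeed, for $s\in A$ and $t\notin A$, (F2) and truncation give a potential $u_{st}\colon V\to[0,1]$ of norm $O(1)$ that is $1$ at $s$ and $0$ at $t$. The potential $\max_s\min_tu_{st}$ then has the required terminal values and norm $O(1)$.

\paragraph{Separating the scales.}
The \emph{test demands} are the points of an $\eps'$-net of unit demands, together with the demands $(\mathbf 1_s-\mathbf 1_t)/d_p(s,t)$ for distinct $s,t$ in one class. There are $O(1)$ of them.

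Choose $\lambda\in[\sqrt\delta,2\sqrt\delta]$ uniformly and put $S_A=\{v:u_A(v)\ge1-\lambda\}$. For the optimal flow $f$ of a test demand, the expected sum of $|f_e|$ over the edges leaving $S_A$ is at most
\[
\delta^{-1/2}\sum_e|f_e|\,|\nabla u_A(e)|=O(\delta^{-1/2}),
\]
by H\"older's inequality. Fix $\lambda$ so that all these sums are $O(\delta^{-1/2})$. For distinct classes, comparison gives $u_{A'}\le1-u_A$. So the sets $S_A$ are disjoint.

An optimal flow is acyclic, so it decomposes into paths between terminals. For a test demand, the paths that have an end in $A$ and do not stay in $S_A$ carry $O(\delta^{-1/2})$ units in total. The test demand for $s,t\in A$ sends at least $1/\delta$ units at cost $1$. Discarding those paths shows that the flow distance from $s$ to $t$ in $G[S_A]$ is $O(\delta)$.

Every component of $G[S_A]$ meets $A$, since otherwise lowering $u_A$ on it would save energy. Hence $G[S_A]$ is connected.

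Let $G'$ be obtained from $G$ by contracting each $S_A$ to $s_A$ and deleting loops. In $G'$ we have $\|x\|_{G'}=\Theta(\osc x)$. The lower bound is inherited from $G$. For the upper bound, truncating $3u_A-1$ to $[0,1]$ gives a potential on $G'$ of norm $O(1)$ for the indicator of $s_A$. Finally, let $G^\circ$ consist of $G'$ with a copy of each $G[S_A]$ attached at $s_A$.

\paragraph{$G^\circ$ is an $(\eps'+o(1))$-emulator for $G$.}
Let $u$ be the optimal potential for $x$, where $\|x\|_G=1$. Comparison gives $|u-x_{s_A}|\le\delta+1-u_A$, which is at most $3\sqrt\delta$ on $S_A$. Compose $u$ with a $1$-Lipschitz map of $\R$ that collapses each interval $[x_{s_A}-3\sqrt\delta,\,x_{s_A}+3\sqrt\delta]$ and moves points by $O(\sqrt\delta)$. This gives a potential on $G'$ with no more energy than $u$ on any edge. Its terminal values can be corrected by adding a potential of norm $O(\sqrt\delta)$. Using $u$ itself on the copies of $G[S_A]$, we get $\|x\|_{G^\circ}\le1+o(1)$.

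Next let $y$ be a demand in the net, with optimal flow $f$. Use $f$ on $G'$. In the copy of $G[S_A]$, use the paths of $f$ that stay in $S_A$. No edge carries more than it does in $f$. The demand left unrouted sums to zero on each class and has entries $O(\delta^{-1/2})$. So it can be routed inside the graphs $G[S_A]$ at cost $O(\sqrt\delta)$. Thus $\|y\|_{G^\circ}\le1+o(1)$ on the net. Convexity and (F2) complete this step.

\paragraph{Assembling a minor.}
The norms of the graphs $G'$ are uniformly equivalent to $\osc$, so we may assume that they converge. By Theorem~\ref{thm:wqo} we may also assume that each $G'$ is a minor of all later ones. Hence one \emph{fixed} weighted graph $H_0$ from this sequence is a minor and an $\eps'$-emulator of every later $G'$.

By induction, $G[S_A]$ with terminals $A$ has an $\eps'$-emulator $H_A$ that is a simple minor of size $O(1)$. Lower every weight of $H_A$ that exceeds $\sqrt\delta$ to $\sqrt\delta$. An optimal potential of norm $1$ in $H_A$ varies by $O(\delta)$, so this changes the norm by a factor $1+o(1)$. Attach each $H_A$ to $H_0$ at $s_A$. The resulting graph $H^\circ$ is a $(2\eps'+o(1))$-emulator for $G$.

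In the model of $H_0$, the branch set of $s_A$ corresponds to a connected set of $G$ that contains $S_A$. Extend the branch sets of $H_A$ to a partition of this set into connected parts. We obtain a minor $H$ of $G$ with $O(1)$ vertices. It differs from $H^\circ$ only in that an edge of $H_0$ at $s_A$ may end at another vertex of $H_A$.

A potential of norm at most $1$ in either graph varies by $O(\sqrt\delta)$ on each $H_A$. Since $H_0$ is fixed, its norms in the two graphs differ by $o(1)$. So $H$ is an $\eps$-emulator for $G_i$ when $i$ is large, a contradiction.
\end{proof}

\subsection{General Planar Graphs: Proof of Theorem~\ref{thm:main}}

We may assume $\eps<1$. Apply Theorem~\ref{thm:division} with parameter $\eps/2$. The division has $O(k)$ pieces, since every piece has a boundary vertex. Each piece has at most $b=\exp(O(\eps^{-3/\kappa}))$ boundary vertices. Replace every piece by the minor from Lemma~\ref{lem:bounded} with parameter $\eps/2$. By Observation~\ref{obs:glue}, the result is a minor of $G$ and an $\eps$-emulator for it. It has $O(k)\cdot M(b,\eps/2)$ vertices. \qed

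\section{Applications}

Each corollary requires only a constant rescaling of $\eps$. Corollary~\ref{cor:metric} is Theorem~\ref{thm:main} for the demands $\mathbf 1_s-\mathbf 1_t$.

For Corollary~\ref{cor:schur}, take $p=2$ and let $w_e^2$ be the resistance of $e$. On the potential side, $\|x\|_G^2$ is then the quadratic form of the Schur complement. A simple planar graph has linearly many edges.

For Corollary~\ref{cor:sketch}, apply Theorem~\ref{thm:division} and store the boundary and an $\eps$-net of unit potential data for each piece. The net determines the norm of the piece up to a factor $1+\eps$. The formula in the proof of Observation~\ref{obs:glue} then determines the potential norm of $G$ up to $1+O(\eps)$, and (F2) gives the costs of all demands.

\end{document}
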